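\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathsf P}
\newcommand{\Qq}{\mathsf Q}
\newcommand{\Kop}{\mathsf K}
\newcommand{\Tr}{\mathsf T}
\newcommand{\cH}{\mathcal H}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Post}{\operatorname{Post}}
\newcommand{\one}{\mathbf 1}

\title{Sharp detection and triangle likelihood limits\\ for spherical graphs with arbitrary kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

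\begin{abstract}
We determine when a spherical random geometric graph with an arbitrary measurable kernel can be distinguished from the Erd\H os--R\'enyi graph of the same density. The kernel, the density $p$ and the dimension $d\ge3$ may depend on the number $n$ of vertices in any way, provided the kernel is at most a constant multiple of $p\le1/2$. Up to complementation, this includes every dense kernel. Let $\Kop$ be the standardized kernel operator and let $e_j$ be its energy in harmonic degree $j$. The total variation distance tends to zero or to one according as
\[
 n^{3/2}|\tr\Kop^3|+n\sqrt{\tr\Kop^4}
 +\frac nd\,\sup_{k\ge1}\frac{e_1+\dots+e_k}{\log(k+1)}
\]
tends to zero or to infinity. For dense graphs in the triangle window, we also approximate the likelihood ratio in $L^1$ by an exponential of the signed triangle count, with an error bound that is uniform over kernels. Both conclusions rest on a theorem for general homogeneous latent spaces, whose only analytic hypothesis is an exponential moment of the kernel of $\Kop^2$.
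\end{abstract}

\section{Introduction}

\subsection{Testing for geometry with an arbitrary connection function}

Place $n$ vertices at independent uniform points $X_1,\dots,X_n$ of $\Sph^{d-1}$. Given the points, join each pair independently with probability $K(\langle X_i,X_j\rangle)$, where $K:[-1,1]\to[0,1]$ is measurable. Only the graph is observed. We ask whether its law $\Pp$ can be told apart from $\Qq=G(n,p)$, where $p=\E K(\langle X_1,X_2\rangle)$.

Lin and Lu \cite{LL} answered this question when $K-1/2$ is a multiple of the zonal harmonic of degree two. They showed that the signed triangle count attains the detection threshold and determines the likelihood ratio at criticality. Thresholds are also known for polynomial kernels of bounded degree \cite{Luo} and for fixed kernels with prescribed behavior near zero \cite{BDER,MWX,HL}. Here we remove the regularity assumptions on $K$.

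\subsection{Harmonic energies and three scales}

Let $\Kop$ be the integral operator with kernel $\kappa=(K-p)/\sqrt{p(1-p)}$, and put $\tau_r=\tr\Kop^r$. On the spherical harmonics of degree $j$, a space of dimension $N_{j,d}$, the operator acts as a scalar $\lambda_j$. We call $e_j=N_{j,d}\lambda_j^2$ the energy in degree $j$. Then $\sum_{j\ge1}e_j=\tau_2\le1$. Define
\begin{equation}\label{eq:scales}
 \Delta=\sqrt{\tbinom n3}\,|\tau_3|,\qquad
 \Gamma=n\sqrt{\tau_4},\qquad
 \Xi=\frac nd\,\sup_{k\ge1}\frac{e_1+\dots+e_k}{\log(k+1)}.
\end{equation}
The first two quantities measure the signal in signed triangles and signed four-cycles. The third compares information with entropy. Through the degrees up to $k$, the edges at a vertex carry about $n(e_1+\dots+e_k)$ nats on its position. Describing that position finely enough to see these degrees takes about $d\log(k+1)$ nats.

\subsection{Results and interpretation}

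We prove that these three quantities decide the testing problem. Table~\ref{tab:regimes} lists the conclusions. The constants $c,C$ do not depend on $n$, on $d$, or on the shape of the kernel. In particular, the entropy scale $\Xi$ need not tend to zero or infinity: its transition takes place between two constants.

\begin{table}[ht]
\centering
\caption{The regimes for $d\ge3$ and an arbitrary measurable kernel.}
\label{tab:regimes}
\begin{tabular}{@{}llll@{}}
\toprule
Regime & Kernels & Assumptions & Conclusion\\
\midrule
Detection & $K\lesssim p$, any $p\le\frac12$ & $\Delta+\Gamma\to\infty$, or $\Xi\ge C$ & $\TV\to1$\\
Indistinguishability & $K\lesssim p$, any $p\le\frac12$ & $\Delta+\Gamma\to0$ and $\Xi\le c$ & $\TV\to0$\\
Triangle window & dense & $\Delta\to\Delta_*$, $\Gamma\to0$, $\Xi\le c$ & $\TV\to2\Phi(\Delta_*/2)-1$\\
\bottomrule
\end{tabular}
\end{table}

The last two rows use the sphere only through a tail estimate for the kernel $R$ of $\Kop^2$. On any homogeneous latent space, we show that a dense graph has the triangle likelihood limit whenever $n\|R\|_{\psi_1}$ is below a constant and $\Gamma\to0$.

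\subsection{Overview of the proofs}

\paragraph{Detection.}
Second moments handle the two cycle counts. When $\Xi$ is large, we smooth $\kappa$ with the Poisson kernel and use a mixture likelihood built from the smoothed kernel as a test.

\paragraph{Indistinguishability.}
We add vertices one at a time. The divergence contributed by a new vertex is bounded by a sum of squared posterior means. We expand these by deleting vertices in breadth-first order, until a small multiple of $\log n$ vertices has been reached. Three estimates control the expansion. A supermartingale argument gives negative moments for the denominator in Bayes' formula. The sum over all edges to vertices already reached costs only a constant per deleted vertex. Finally, an explored component that closes up gains a factor $1/n$. For this last estimate we take a maximal connected nondominating set in each block. Its boundary is completely joined to the rest of the block, so moments of $R$ control what remains.

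\paragraph{The critical likelihood.}
The same expansion identifies the leading term of each likelihood increment, and gives $\KL(\Pp\|\Qq)\le\Delta^2/2+o(1)$. An exponential tilt of $\Qq$ by the triangle count already accounts for this much divergence. Pinsker's inequality then shows that $\Pp$ is close to the tilted law.

\subsection{Relation to previous work}

\paragraph{Thresholds for dense kernels.}
Bubeck, Ding, Eldan and R\'acz \cite{BDER} introduced the signed triangle test and found the threshold $d\asymp n^3$ for step kernels. Mao, Wu and Xu \cite{MWX} treated smooth kernels with $K'(0)\ne0$ and conjectured that $\Delta$ alone governs detection. Huang and Li \cite{HL} treated fixed kernels with a cusp, a jump, or finite-order flatness at zero, and left sparse and dimension-dependent kernels open.

The closest result is due to Luo \cite{Luo}, who disproved the conjecture of \cite{MWX}. For dense polynomial kernels of bounded degree, Luo proved a dichotomy with the scales $\Delta$, $\Gamma$ and $n\tau_2/d$. The idea that a third, geometric scale is needed comes from that paper. For bounded degree we have $\Xi\asymp n\tau_2/d$. For general kernels the scale $n\tau_2/d$ gives the wrong answer, as Section~\ref{sec:examples} shows.

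\paragraph{Critical limits.}
Triangle likelihood limits were obtained for the quadratic kernel in \cite{LL}, and for step kernels by Mao and Wee \cite{MW}. Lin and Lu study criticality for cubic kernels in \cite{LL3}. Theorem~\ref{thm:critical} requires no particular form of the kernel.

\paragraph{Methods.}
The vertex-by-vertex chain rule was used in \cite{BBN,LMSY}, and its expression through posterior means in \cite{MWX}. Revealing the latent points in the chain rule leads to moments of $R$, as in \cite{LR,BB}, but can lose a factor $n$. Du, Mao, Sun, Wu and Xu \cite{DMSWX} introduced a cavity recurrence for the posterior means, with internal and external edges treated separately, to settle sparse step kernels with polynomial average degree. Our deletion step follows that idea. Their recurrence closes on spherical harmonics of bounded degree, whereas ours runs to logarithmic depth and uses no harmonic expansion. Bounding signed graph moments by Cauchy--Schwarz is in the spirit of Lov\'asz \cite{Lov}.

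\subsection{Organization}

Sections~\ref{sec:model} and~\ref{sec:results} contain the model and the theorems, and Section~\ref{sec:detection} proves detection. Section~\ref{sec:square} studies $R$. Sections~\ref{sec:deletion} and~\ref{sec:sums} prove the three estimates described above. Section~\ref{sec:likelihood} combines them and completes the proofs.

\section{The model and testing notation}\label{sec:model}

Let $(\Omega,\sigma)$ be a probability space and let $K:\Omega^2\to[0,1]$ be symmetric and measurable. We call $K$ \emph{homogeneous} if it is invariant under a group of measure-preserving bijections that acts transitively on $\Omega$. The $X_i$ are independent with law $\sigma$, and $\Pp,\Qq,p,\kappa,\Kop,\tau_r,\Delta,\Gamma$ are defined as before. We assume $0<p<1$. Homogeneity gives $\Kop1=0$. Put
\[
 R(x,x')=\int\kappa(x,z)\kappa(x',z)\,d\sigma(z),\qquad
 \|R\|_{\psi_1}=\inf\bigl\{u>0:\E e^{|R(X_1,X_2)|/u}\le2\bigr\}.
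\]
Thus $\E R^2=\tau_4$.

Write $A$ for the adjacency matrix, $A_V$ for its restriction to a vertex set $V$, and $Y_{ij}=(A_{ij}-p)/\sqrt{p(1-p)}$. Given the latent points, the edge $ij$ has likelihood ratio $1+Y_{ij}\kappa(X_i,X_j)\ge0$. We use $\E_\Pp$ for the joint law of points and graph, and set $L=d\Pp/d\Qq$.

For an edge set $H$, let $Y_H=\prod_{ij\in H}Y_{ij}$, $\kappa_H=\prod_{ij\in H}\kappa(X_i,X_j)$ and $t(H)=\E\kappa_H$. We write $v(H)$ for the number of vertices of $H$, and $iD$ for the star joining $i$ to a set $D$. By homogeneity, $\E[\kappa_H\mid X_i]=t(H)$. Hence $t$ is multiplicative over the blocks of a graph and vanishes if there is a bridge.

Let $T_3$ and $T_4$ be the sums of $Y_H$ over all triangles and all four-cycles. With $\operatorname{sgn}0=1$, put
\[
 W=\operatorname{sgn}(\tau_3)\,T_3\big/\sqrt{\tbinom n3},\qquad \varepsilon=\Gamma+n^{-1/2}.
\]
The standard normal distribution function is $\Phi$.

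On the sphere, let $Z_{j,d}$ be the zonal harmonic with $Z_{j,d}(1)=1$. Then $|Z_{j,d}|\le1$ and $R=\sum_{j\ge1}e_jZ_{j,d}$; see \cite{DX}. Put $m_*=d\,\Xi/n$. We have $\log(k+1)\le\sum_{j=1}^k1/j$, and for $k\ge2$ this is at most $3\sum_{j=2}^k1/j$. Summation by parts therefore gives, for $0\le r<1$,
\begin{equation}\label{eq:abel}
 \sum_{j\ge1}e_jr^j\le m_*\log\frac1{1-r},\qquad
 \sum_{j\ge2}e_jr^j\le3m_*\sum_{j\ge2}\frac{r^j}j\le3m_*\log\frac1{1-r^2}.
\end{equation}

\section{Main results}\label{sec:results}

\begin{theorem}[Sharp dichotomy for arbitrary spherical kernels]\label{thm:dichotomy}
For every $\Lambda\ge1$ there are constants $0<c<C$ with the following property. Let $d=d_n\ge3$, and let $K=K_n$ be measurable with $0<p\le1/2$ and $K\le\Lambda p$.
\begin{enumerate}
\item[(i)] If $\Delta+\Gamma\to\infty$, or if $\Xi\ge C$ for all large $n$, then $\TV(\Pp,\Qq)\to1$.
\item[(ii)] If $\Xi\le c$ for all large $n$, then $\TV(\Pp,\Qq)\to0$ if and only if $\Delta+\Gamma\to0$.
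\end{enumerate}
In particular, $\TV(\Pp,\Qq)\to0$ when $\Delta+\Gamma+\Xi\to0$, and $\TV(\Pp,\Qq)\to1$ when $\Delta+\Gamma+\Xi\to\infty$.
\end{theorem}

Complementing the graph changes none of the three scales. Taking $\Lambda=1/p_0$ therefore covers every kernel with $p_0\le p\le1-p_0$.

\begin{theorem}[Critical profile and finite-sample bounds]\label{thm:critical}
Fix $p_0\in(0,1/2]$ and $\Delta_0<\infty$. There are $c=c(p_0)>0$ and $C=C(p_0,\Delta_0)$ such that, for $n,d\ge3$, every spherical kernel with $p_0\le p\le1-p_0$, $\Delta\le\Delta_0$ and $\Gamma+\Xi\le c$ satisfies
\begin{equation}\label{eq:LAN}
 \E_\Qq\bigl|L-e^{\Delta W-\Delta^2/2}\bigr|
 +\bigl|\TV(\Pp,\Qq)-\{2\Phi(\Delta/2)-1\}\bigr|\le C\varepsilon^{1/4}.
\end{equation}
\end{theorem}

This theorem and the indistinguishability statement above follow from the next result, which involves no geometry.

\begin{theorem}[Homogeneous latent spaces]\label{thm:general}
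Fix $p_0\in(0,1/2]$ and $\Delta_0<\infty$. There are $\theta=\theta(p_0)>0$ and $C=C(p_0,\Delta_0)$ such that, for $n\ge3$, every homogeneous kernel with
\[
 p_0\le p\le1-p_0,\qquad \Delta\le\Delta_0,\qquad n\|R\|_{\psi_1}\le\theta
\]
satisfies \eqref{eq:LAN} and
\begin{equation}\label{eq:KL}
 \KL(\Pp\|\Qq)\le\tfrac12\Delta^2+C\varepsilon^{1/2}.
\end{equation}
\end{theorem}

\subsection{Single harmonic layers}

Let $K=(1+\beta Z_{k,d})/2$ with $0<|\beta|\le1$, and write $N=N_{k,d}$. Then
\[
 \Delta^{2/3}\asymp\frac{n\beta^2}{N^{4/3}},\qquad
 \Gamma=\frac{n\beta^2}{N^{3/2}},\qquad
 \Xi=\frac{n\beta^2}{Nd\log(k+1)}.
\]
Theorem~\ref{thm:dichotomy} gives the threshold for all degrees at once.

\begin{corollary}
Let $k\ge1$, $d\ge3$ and $\beta$ depend arbitrarily on $n$. Then $\TV(\Pp,\Qq)$ tends to zero or to one according as
\[
 \frac{n\beta^2}{N\min\{N^{1/3},\,d\log(k+1)\}}
\]
tends to zero or to infinity.
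\end{corollary}

For $k=2$ this is the dichotomy of \cite{LL}. Its case $d=2$ follows from Theorem~\ref{thm:general} and Proposition~\ref{prop:cycles}, because $|R|\le\beta^2$. In the critical window of \cite{LL}, both $\Gamma$ and $\Xi$ have order $N^{-1/6}$. Theorem~\ref{thm:critical} then gives the error $O(N^{-1/24})$, with no assumption on how $\beta$ scales.

\subsection{The role of the hypotheses}\label{sec:examples}

\emph{The scale $\Xi$ cannot be replaced by $n\tau_2/d$.} Take $d=3$ and $K(t)=(1+\cos\pi mt)/2$ with $m$ a positive integer, so that $p=\tau_2=1/2$. As $m\to\infty$, each $e_j$ tends to zero. Since $\sum_je_j\le1$ and $\lambda_j^2\le1/(2j+1)$, all three scales tend to zero for fixed $n$. If $m=m_n$ grows fast enough, then $\TV\to0$ although $n\tau_2/d\to\infty$.

\emph{Theorem~\ref{thm:dichotomy} fails for $d=2$.} Let $\phi$ be the angle between two points. Put $K=1$ if $k\phi$ is within $n^{-9/10}$ of $2\pi\mathbb Z$, and $K=1/2$ otherwise. The graph law does not depend on the integer $k\ge1$. It has a clique of order $n^{1/10}$, so $\TV\to1$. Yet $\tau_3=O(n^{-18/10})$, $\tau_4=O(n^{-27/10})$ and $\Xi\le n/\log(k+1)$, so all three scales can tend to zero.

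\emph{The bound on $K/p$ cannot simply be dropped.} For a step kernel with $d=3$ and $p=n^{-5/2}$, we have $\tau_3\asymp p^{1/2}$ and $\Delta\to\infty$. Both graphs are nevertheless empty with high probability.

\section{Signed cycles and a smoothed likelihood test}\label{sec:detection}

In this section $p\le1/2$ and $K\le\Lambda p$, and constants depend only on $\Lambda$. Direct computation gives
\begin{equation}\label{eq:ratio}
 \E_\Pp[Y_{ij}^2\mid X]\le\Lambda+1,\qquad |Y_{ij}|\,\|\kappa\|_\infty\le\Lambda.
\end{equation}

\begin{proposition}[Detection by cycles]\label{prop:cycles}
Let $K$ be homogeneous. If $\Delta+\Gamma\to\infty$, then $\TV\to1$. If $\TV\to0$, then $\Delta+\Gamma\to0$.
\end{proposition}

\begin{proof}
Under $\Qq$, distinct cycle products are orthonormal and centered. Under $\Pp$, the product along an $r$-cycle has mean $\tau_r$, and cycles with at most one common vertex are uncorrelated.

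Two cycles with common vertex set $I$ are conditionally independent given $(X_I,A_I)$. Their covariance is thus at most the product of the $L^2$ norms of their conditional means. For a triangle and $|I|=2$, this mean has the form $Y_{12}R(X_1,X_2)$. For a four-cycle and $|I|\in\{2,3\}$, it has one of the forms
\[
 Y_{12}\Kop^3(X_1,X_2),\qquad R(X_1,X_3)^2,\qquad Y_{12}Y_{23}R(X_1,X_3).
\]
Each has second moment at most $C\tau_4$, by \eqref{eq:ratio}, $|R|\le1$ and $\tau_6\le\tau_4$. A whole cycle product has second moment at most $C$. Therefore
\[
 \operatorname{Var}_\Pp T_3\le C(n^3+n^4\tau_4),\qquad
 \operatorname{Var}_\Pp T_4\le C(n^4+n^6\tau_4).
\]
Divide each statistic by its null standard deviation. Under $\Pp$, the four-cycle statistic then has mean of order $\Gamma^2$ and variance $O(1+\Gamma^2)$, while $W$ has mean $\Delta$ and variance $O(1+\Gamma^2/n)$. Chebyshev's inequality gives $\TV\to1$ if $\Gamma\to\infty$, or if $\Gamma=O(1)$ and $\Delta\to\infty$. Passing to subsequences proves the first claim.

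For any statistic $S$ with $\E_\Qq S=0$, Cauchy--Schwarz gives $(\E_\Pp S)^2\le2\TV\cdot(\E_\Pp S^2+\E_\Qq S^2)$. So $\TV\to0$ forces $\Gamma\to0$, and then $\Delta\to0$.
\end{proof}

The next test plays the part of the finite-partition test in \cite{Luo}.

\begin{proposition}[Detection at the entropy scale]\label{prop:entropy}
On the sphere, if $\Xi\ge768(\Lambda+1)$ for all large $n$, then $\TV\to1$.
\end{proposition}

\begin{proof}
Let $k$ attain the supremum in \eqref{eq:scales}, and put $r=1-1/(2k)$, so that $r^k\ge1/2$. The Poisson kernel $\Pi(x,z)=(1-r^2)/|x-rz|^d$ is a symmetric Markov density with respect to $\sigma$. It is at most $(2k)^d$ and has eigenvalue $r^j$ in degree $j$. Let $\tilde\kappa$ be the kernel of $\Pi\Kop\Pi$. Then $\|\tilde\kappa\|_\infty\le\|\kappa\|_\infty$ and
\[
 s:=\E\tilde\kappa^2=\sum_je_jr^{4j}\ge\tfrac1{16}m_*\log(k+1).
\]
With $a=1/(2\Lambda+2)$, define
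\[
 L^*(A)=\int\prod_{i<j}\{1+aY_{ij}\tilde\kappa(z_i,z_j)\}\,d\sigma^{\otimes n}(z).
\]
This is positive with null mean one, so $\Qq(L^*>n)\le1/n$.

Under $\Pp$, given $(X,A)$, draw $Z_i\sim\Pi(X_i,\cdot)$ independently. Put $F_{ij}=\log\{1+aY_{ij}\tilde\kappa(Z_i,Z_j)\}$. We have $\E_\Pp Y_{12}\tilde\kappa(Z_1,Z_2)=s$. Using \eqref{eq:ratio} and $|\log(1+z)-z|\le z^2$ for $|z|\le1/2$, we get
\[
 \E F_{12}\ge as/2,\qquad \E F_{12}^2\le Cs,\qquad
 \bigl|\E[F_{12}\mid X_1,Z_1]\bigr|\le\sum_je_jr^{3j}+Cs.
\]
By \eqref{eq:abel}, the last sum is at most $m_*\log(2k)\le32s$. Hence $F=\sum_{i<j}F_{ij}$ has variance $O(n^2s+n^3s^2)$. Since $n^2s\to\infty$, we have $F\ge u:=an^2s/8$ with probability tending to one.

Given $(X,A)$, the vector $Z$ has density at most $(2k)^{dn}$. Markov's inequality bounds the conditional probability of $F\ge u$ by $(2k)^{dn}e^{-u}L^*(A)$. The hypothesis gives $u\ge3nd\log(k+1)$, so
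\[
 \Pp(L^*\le n)\le o(1)+n(2k)^{dn}e^{-u}=o(1).\qedhere
\]
\end{proof}

\section{The squared kernel}\label{sec:square}

\subsection{An exponential moment on the sphere}

\begin{proposition}\label{prop:sphere}
For $d\ge3$ and every spherical kernel, $n\|R\|_{\psi_1}\le C(\Gamma+\Xi)$ with an absolute constant $C$.
\end{proposition}

\begin{proof}
Let $t$ be a coordinate of a uniform point of $\Sph^{d'-1}$, where $d'\ge2$. Then $1-t^2$ has law $\mathrm{Beta}(\frac{d'-1}2,\frac12)$, so
\[
 \E(1-t^2)^{-(d'-1)/4}=\mathrm B\bigl(\tfrac{d'-1}4,\tfrac12\bigr)\big/\mathrm B\bigl(\tfrac{d'-1}2,\tfrac12\bigr)\le C.
\]
Thus $\|\log(1-t^2)\|_{\psi_1}\le C/d'$, and also $\|t\|_{\psi_1}\le C/\sqrt{d'}$.

Now let $t=\langle X_1,X_2\rangle$. The degree-one term of $R$ is $e_1t$. Its norm is at most $Ce_1/\sqrt d\le C\sqrt{\tau_4}$.

For the other terms we use Laplace's formula $Z_{j,d}(t)=\E_u(t+\mathrm i\sqrt{1-t^2}\,u)^j$, where $u$ is a coordinate of a uniform point of $\Sph^{d-2}$. The modulus $r$ of the base satisfies $1-r^2=(1-t^2)(1-u^2)$. By \eqref{eq:abel},
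\[
 \Bigl|\sum_{j\ge2}e_jZ_{j,d}(t)\Bigr|
 \le3m_*\Bigl\{\log\frac1{1-t^2}+\E_u\log\frac1{1-u^2}\Bigr\}.
\]
The right side has norm at most $Cm_*/d=C\Xi/n$.
\end{proof}

\subsection{Standing assumptions and star moments}

Until the end of Section~\ref{sec:window} we work under the hypotheses of Theorem~\ref{thm:general}. Thus
\begin{equation}\label{eq:H}
 \E e^{n|R|/\theta}\le2,\qquad\text{and hence}\qquad \E|R|^r\le2\,r!\,(\theta/n)^r.
\end{equation}
Put $b=p_0^{-1/2}$, so that $|\kappa|,|Y_{ij}|\le b$. We use hypercontractivity \cite[Chapter~10]{OD} in the following form. If $y_j$ are independent with the null law of $Y_{12}$, and $y_D=\prod_{j\in D}y_j$, then for $q\ge2$,
\begin{equation}\label{eq:hyper}
 \Bigl\|\sum_Da_Dy_D\Bigr\|_q^2\le\sum_D\Bigl(\frac{q-1}{p_0}\Bigr)^{|D|}a_D^2.
\end{equation}

The constants are chosen in the following order, all depending only on $p_0$. Let $\rho=3/p_0$, let $C_0\ge1$ be the constant in Lemma~\ref{lem:cavity}, and put $\gamma=C_0\rho$. The constant $C_0$ does not depend on the later choices. Next take $c_1\in(0,1)$ small, and set
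\[
 M=\lfloor c_1\log n\rfloor,\qquad \mu=\gamma e^{3/c_1}.
\]
Finally take $\theta\le1/(256\mu)$ small enough for Lemma~\ref{lem:row}. In particular $\Gamma\le2\theta\le1$.

We may assume that $n$ is large in terms of $p_0$ and $\Delta_0$, since the remaining cases are covered by enlarging $C$. A quantity is \emph{negligible} if it is at most $\exp(-n^a)$ for some absolute $a>0$. It stays negligible after multiplication by $\exp(O(\log^2n))$.

Define the star moments
\[
 g_k(x_1,\dots,x_k)=\int\prod_{j=1}^k\kappa(z,x_j)\,d\sigma(z),
\]
and write $g_S=g_{|S|}(x_S)$. Then $g_1=0$ and $g_2=R$.

\begin{lemma}\label{lem:stars}
For $k\ge2$ and even $r\ge2$,
\begin{equation}\label{eq:stars}
 \E g_k^2=\E R^k,\qquad \E g_k^r\le b^{kr}\E R^r,\qquad
 \E\exp\{n|g_k|/(b^k\theta)\}\le4.
\end{equation}
For $\varphi\in L^2(\sigma)$ and $u>0$,
\begin{equation}\label{eq:subg}
 \sigma\{|\Kop\varphi|>u\|\varphi\|_2\}\le3\exp\{-nu^2/(2\theta)\}.
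\end{equation}
\end{lemma}

\begin{proof}
Both $\E g_k^r$ and $\E g_r^k$ equal the moment $t(K_{k,r})$ of the complete bipartite graph. The case $r=2$ is the first identity. In general $\E g_r^k\le b^{r(k-2)}\E g_r^2=b^{r(k-2)}\E R^r$. The exponential bound follows from $e^{|z|}\le2\cosh z$ and \eqref{eq:H}.

For \eqref{eq:subg}, let $\|\varphi\|_2=1$ and suppose $E=\{\Kop\varphi>u\}$ has positive measure. Put $\nu=\one_E/\sigma(E)$. Then $u\le\langle\varphi,\Kop\nu\rangle$, so $u^2\le\iint R\,\nu\otimes\nu$. Jensen's inequality and \eqref{eq:H} give $e^{nu^2/\theta}\le2/\sigma(E)^2$. Apply this to $\varphi$ and to $-\varphi$.
\end{proof}

\section{Deleting one vertex}\label{sec:deletion}

\subsection{The likelihood of one row}

Let $m\le n$. Take $x_1,\dots,x_m$ with law $\sigma$ and $y_1,\dots,y_m$ with the null law of $Y_{12}$, all independent. Put
\[
 \ell(x,y)=\int\prod_{j=1}^m\{1+y_j\kappa(z,x_j)\}\,d\sigma(z),\qquad \delta=n^{-1/16}.
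\]
Write $\ell=\ell^{(j)}+y_j\alpha^{(j)}$, where $\ell^{(j)}\ge0$ is the same integral without its $j$th factor. Define
\[
 I_j(x)=\E_y(\alpha^{(j)})^2,\qquad \Psi(x)=\E_y(\ell+\delta)^{-2}.
\]

\begin{lemma}[Influences and negative moments]\label{lem:row}
Let $q=200$. There is $C=C(p_0)$ such that, for all sufficiently small $\theta$,
\[
 \|I_j\|_q\le C/n,\qquad \E(\ell+\delta)^{-(q-2)}\le C,\qquad
 \|\Psi-\E\Psi\|_q\le Cn^{-1/4}.
\]
\end{lemma}

\begin{proof}
Put $\omega_k(z)=\prod_{j\le k}\{1+y_j\kappa(z,x_j)\}$, $\ell_k=\int\omega_k\,d\sigma$ and $\alpha_k=(\Kop\omega_k)(x_{k+1})$. Then $\ell_{k+1}=\ell_k+y_{k+1}\alpha_k$. Let $\mathcal F_k$ be generated by the first $k$ pairs $(x_j,y_j)$.

\smallskip\noindent\emph{Step 1. Increments.}
Introducing $2q$ copies of $z$ gives
\[
 \E\alpha_k^{2q}=\int g_{2q}(z)\Bigl\{1+\sum_{S\subseteq[2q],\,|S|\ge2}\E[y_1^{|S|}]\,g_S(z)\Bigr\}^k d\sigma^{\otimes2q}(z).
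\]
The $k$th power is at most $\exp\{nb^{2q}\sum_S|g_S|\}$ in absolute value. For small $\theta$, this has $L^2$ norm at most $2$, by convexity and \eqref{eq:stars}. Also $\|g_{2q}\|_2^2=\E R^{2q}\le Cn^{-2q}$. Thus
\begin{equation}\label{eq:increment}
 \E\alpha_k^{2q}\le Cn^{-q}.
\end{equation}
Since $\alpha^{(j)}$ has the law of $\alpha_{m-1}$, Jensen's inequality gives the bound on $I_j$.

\smallskip\noindent\emph{Step 2. The lower tail.}
Because $1+R\le e^{|R|}$, the process
\[
 Z_k=\iint\omega_k(z)\omega_k(z')\exp\{(n/\theta-k)|R(z,z')|\}\,d\sigma(z)\,d\sigma(z')
\]
is a nonnegative supermartingale, and $Z_0\le2$. When $\ell_k>0$, let $\eta_k=y_{k+1}\alpha_k/\ell_k$, which has conditional mean zero. Jensen's inequality for the probability density $\omega_k\otimes\omega_k/\ell_k^2$ gives
\[
 \E[\eta_k^2\mid\mathcal F_k]=\ell_k^{-2}\iint R\,\omega_k\otimes\omega_k
 \le\frac{2\theta}n\log\frac{Z_k}{\ell_k^2}.
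\]
Fix $1\le u\le\log(1/\delta)$. Let $k_*$ be the first $k$ with $\ell_k\le e^{-u}$, or $Z_k\ge e^{qu}$, or $k=m$. For $k<k_*$ the conditional variance above is at most $2\theta(q+2)u/n$.

For an absolute constant $C_q$, and all real $\eta$,
\[
 (1+\eta)^{-q}\one_{\{|\eta|\le1/2\}}\le1-q\eta+C_q\eta^2.
\]
Let $D_k=\ell_k^{-q}$ if $|\eta_j|\le1/2$ for all $j<k$, and $D_k=0$ otherwise. For small $\theta$ we obtain $\E[D_{k+1}\mid\mathcal F_k]\le e^{u/n}D_k$ on $\{k<k_*\}$. Hence $\E D_{k_*}\le e^u$.

If $\ell\le e^{-u}$, then $\max_kZ_k\ge e^{qu}$, or some $|y_{k+1}\alpha_k|$ exceeds $\delta/2$, or $D_{k_*}\ge e^{qu}$. By the maximal inequality, \eqref{eq:increment} and Markov's inequality,
\[
 \mathbb P(\ell\le e^{-u})\le2e^{-qu}+Cn(n\delta^2)^{-q}+e^{-(q-1)u}\le Ce^{-(q-1)u}.
\]
Integrating over $u\le\log(1/\delta)$ proves the negative moment bound.

\smallskip\noindent\emph{Step 3. Concentration.}
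The function $\Psi^{(j)}=\E_y(\ell^{(j)}+\delta)^{-2}$ does not depend on $x_j$. Since $y_j$ is centered, Taylor's formula gives $|\Psi-\Psi^{(j)}|\le3\delta^{-4}I_j$. The martingale differences of $\Psi$ along $x_1,\dots,x_m$ therefore have $L^q$ norm at most $Cn^{-3/4}$. Burkholder's inequality finishes the proof.
\end{proof}

\subsection{A deletion inequality for posterior means}

Let $i\in V\subseteq[n]$ and $V'=V\setminus\{i\}$. Define
\[
 \bar\ell_{V,i}(y)=\E_\Pp[\ell(X_{V'},y)\mid A_{V'}].
\]
Evaluated at $y=(Y_{ij})_{j\in V'}$, this is the conditional likelihood ratio of row $i$ given $A_{V'}$. For a bounded function $f$ of $X_V$, Bayes' formula reads
\begin{equation}\label{eq:bayes}
 \E_\Pp[f\mid A_V]=\frac1{\bar\ell_{V,i}}\sum_{D\subseteq V'}Y_{iD}\,
 \E_\Pp\Bigl[\int f\kappa_{iD}\,d\sigma(X_i)\Bigm|A_{V'}\Bigr].
\end{equation}
The next lemma removes the denominator. It matters that the edges from $i$ to a prescribed small set $B$ incur no loss.

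\begin{lemma}[Deletion inequality]\label{lem:cavity}
There is an event $G_{V,i}\subseteq\{\bar\ell_{V,i}\ge\delta\}$, determined by $A_V$, with $\Pp(G_{V,i}^c)\le Cn^{-10}$ and the following property. For every $B\subseteq V'$ with $|B|\le M$, and all functions $a_D$ of $A_{V'}$,
\[
 \E_\Pp\Bigl[\one_{G_{V,i}}\,\bar\ell_{V,i}^{\,-2}\Bigl(\sum_{D\subseteq V'}Y_{iD}a_D\Bigr)^2\Bigr]
 \le C_0\sum_{D\subseteq V'}\rho^{|D\setminus B|}\,\E_\Pp a_D^2.
\]
\end{lemma}

\begin{proof}
Write $\bar\ell=\bar\ell_{V,i}$. Let $G_{V,i}$ be the event that $\bar\ell\ge\delta$ and
\begin{equation}\label{eq:good}
 \E_\Pp[\Psi\mid A_{V'}]\le\E\Psi+1,\qquad \max_j\E_\Pp[I_j\mid A_{V'}]\le n^{-1/2}.
\end{equation}
By Lemma~\ref{lem:row} and Markov's inequality, \eqref{eq:good} fails with probability $O(n^{-10})$. The probability of $\{\bar\ell<\delta\}$ only increases if row $i$ is drawn independently from its null law. By Jensen's inequality, it is then at most $(2\delta)^{q-2}\E(\ell+\delta)^{-(q-2)}=O(n^{-10})$.

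Fix $A_{V'}$ satisfying \eqref{eq:good}. Norms below refer to the null law of $y$. Put
\[
 P(y)=\sum_Dy_Da_D,\qquad w(y)=\E_\Pp[(\ell(X_{V'},y)+\delta)^{-1}\mid A_{V'}].
\]
On $\{\bar\ell\ge\delta\}$ we have $1/\bar\ell\le2/(\bar\ell+\delta)\le2w$. The row has conditional density $\bar\ell$, so it suffices to bound $\E_y[P^2w]$.

Let $\E_B$ average over $y_B$. Jensen's inequality, the Efron--Stein inequality and \eqref{eq:good} give
\[
 \|w\|_2\le C,\qquad
 \|w-\E_Bw\|_2^2\le\delta^{-4}\sum_{j\in B}\E_\Pp[I_j\mid A_{V'}]\le Mn^{-1/4}.
\]
Write $P=\sum_{D'\subseteq B}y_{D'}P_{D'}$ with $P_{D'}$ independent of $y_B$. By \eqref{eq:hyper},
\[
 \E_y[P^2\,\E_Bw]=\sum_{D'\subseteq B}\E_y[P_{D'}^2\,\E_Bw]
 \le\|w\|_2\sum_{D'\subseteq B}\|P_{D'}\|_4^2\le C\sum_D\rho^{|D\setminus B|}a_D^2.
\]
The remaining part is at most
\[
 \|P\|_4^2\,\|w-\E_Bw\|_2\le\rho^M\sqrt M\,n^{-1/8}\sum_D\rho^{|D\setminus B|}a_D^2.
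\]
The prefactor is at most one when $c_1$ is small. Averaging over $A_{V'}$ proves the lemma.
\end{proof}

\section{Sums of squared graph moments}\label{sec:sums}

\subsection{Partially integrated graphs}

Let $\Tr$ be a rooted tree on a set $U\subseteq[n]$ with $|U|=t\le M$. List its vertices as $u_1,\dots,u_t$ in breadth-first order, with siblings in increasing order. Let $k_l$ be the number of children of $u_l$, and put
\[
 w(\Tr)=\prod_{l=1}^t8\,k_l!\,(4\theta/n)^{k_l}.
\]
Let $\cH(\Tr)$ consist of the edge sets $H$ on $[n]$ such that
\begin{enumerate}
\item[(a)] every edge of $H$ meets $U$;
\item[(b)] for $l\ge2$, the first $H$-neighbor of $u_l$ in the list is its parent in $\Tr$;
\item[(c)] the edges of $H$ that meet $\{u_1,\dots,u_{t-1}\}$ have at most $M$ endpoints in total.
\end{enumerate}
For such $H$, let $\partial H$ be the set of its vertices outside $U$, and let $v(H)=|U|+|\partial H|$. Put
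\[
 f_H=\int\kappa_H\,d\sigma^{\otimes U}(X_U).
\]
This is a function of $X_{\partial H}$.

\begin{lemma}[Tree bound]\label{lem:tree}
For $J\subseteq[n]\setminus U$ with $|J|\le M$,
\begin{equation}\label{eq:tree}
 \sum_{H\in\cH(\Tr)}\mu^{|\partial H\setminus J|}\,\E[f_H^2\mid X_J]\le w(\Tr)+\mathrm{err}(X_J),
\end{equation}
where $\mathrm{err}\ge0$ has negligible mean. Summing over the trees with a given root,
\begin{equation}\label{eq:treesum}
 \sum_\Tr\mu^{|U|}w(\Tr)\le16\mu,\qquad
 \sum_\Tr\sum_{H\in\cH(\Tr)}\mu^{v(H)}\E f_H^2\le17\mu.
\end{equation}
\end{lemma}

\begin{proof}
Build $H$ in $t$ steps. At step $l$, choose the edges from $u=u_l$ to vertices other than $u_1,\dots,u_l$, and integrate over $X_u$. Let $f$ be the function built before this step. Let $O$ consist of $J$ and the vertices reached so far, excluding $u_1,\dots,u_l$. By (c), $|O|\le2M$ and $|f|\le b^{M^2}$.

The new neighbors of $u$ form a set $D\cup S$, where $D\subseteq O$ and $S\cap O=\varnothing$. By (b), $S$ consists of the $k_l$ children of $u$ and some vertices outside $U\cup J$. Fix $S$ and put $s=|S|$. Regard $f$ as a function of $X_u$, with $X_O$ fixed. Integrating over $X_S$ and summing over $D$ gives
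\begin{align*}
 \sum_{D\subseteq O}\E\Bigl[\Bigl(\int f\kappa_{uD}\kappa_{uS}\,d\sigma(X_u)\Bigr)^2\Bigm|X_O\Bigr]
 &=\iint f(x)f(x')R(x,x')^s\prod_{j\in O}\{1+\kappa(x,X_j)\kappa(x',X_j)\}\\
 &\le\int f(x)^2\,\Theta(x,X_O)\,d\sigma(x),
\end{align*}
where
\[
 \Theta(x,X_O)=\int|R(x,x')|^s\prod_{j\in O}\{1+\kappa(x,X_j)\kappa(x',X_j)\}\,d\sigma(x').
\]
Here we used $2|f(x)f(x')|\le f(x)^2+f(x')^2$. The factors in the product are nonnegative, because $1+\kappa\kappa'=\E_y(1+y\kappa)(1+y\kappa')$.

Expand the product in $\Theta$. By homogeneity, $\|R(x,\cdot)^s\|_2=\|R^s\|_2$ for every $x$. So the term indexed by the empty set is at most $\|R^s\|_2$. For a nonempty index set $D$, pick $j\in D$. The corresponding term is $(\Kop\varphi)(X_j)$, where $\varphi$ does not depend on $X_j$ and $\|\varphi\|_2\le b^{2|D|}\|R^s\|_2$. Apply \eqref{eq:subg} with $u=n^{-1/4}$ to each such term. Outside a set of $(x,X_O)$ of negligible measure,
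\[
 \Theta\le\{1+(1+b^2)^{2M}n^{-1/4}\}\|R^s\|_2\le2\|R^s\|_2,
\]
provided $c_1$ is small. We always have $\Theta\le(1+b^2)^{2M}\|R^s\|_2$.

By \eqref{eq:H}, $2\|R^s\|_2\le4\,s!\,(2\theta/n)^s$. Sum over $S$, with weight $\mu$ for each of its vertices outside $U$. Writing $k=k_l$,
\[
 \sum_{r\ge0}\mu^r\binom nr4(k+r)!\Bigl(\frac{2\theta}n\Bigr)^{k+r}
 \le\frac{4\,k!\,(2\theta/n)^k}{(1-2\mu\theta)^{k+1}}\le8\,k!\Bigl(\frac{4\theta}n\Bigr)^k.
\]
Thus step $l$ multiplies the weighted sum of $\E[f^2\mid X_J]$ by at most this factor, which is at most $8$. It also adds an error of negligible mean for each partial edge set. Before any step there are $\exp(O(\log^2n))$ partial edge sets. Induction on $l$ proves \eqref{eq:tree}.

Ordering the children of each vertex turns $\Tr$ into a labeled plane tree, in $\prod_lk_l!$ ways. With a given root and $t$ vertices there are at most $(4n)^{t-1}$ labeled plane trees. Hence $\sum_{|U|=t}w(\Tr)\le8(128\theta)^{t-1}$, which gives the first bound in \eqref{eq:treesum}. The second follows from \eqref{eq:tree} with $J=\varnothing$.
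\end{proof}

\subsection{Connected graph activities}

For fully integrated graphs through a given vertex, Lemma~\ref{lem:tree} gives a total of order one. We need to improve this by a factor $1/n$.

\begin{lemma}[Two-connected graphs]\label{lem:blocks}
Summing over the two-connected graphs $H$ with vertices in $[n]$ and $4\le v(H)\le M$,
\[
 \sum_H(4\gamma)^{v(H)}t(H)^2\le C\varepsilon.
\]
\end{lemma}

\begin{proof}
For disjoint vertex sets $B,S$ of sizes $k\ge2$ and $s\ge1$, and a graph $H'$ on $S$, put
\[
 F(X_B)=\int\kappa_{H'}\kappa_{B\times S}\,d\sigma^{\otimes S}(X_S),
\]
where $B\times S$ is the complete bipartite graph. Squaring and integrating first over $X_B$ gives $\E F^2\le b^{s^2}\E|g_{2s}|^k$.

We bound this moment in two ways using \eqref{eq:stars}. It is at most $b^{2sk}\E g_{2s}^2=b^{2sk}\E R^{2s}$. It is also at most $b^{2sk}(\E R^{k'})^{k/k'}$, where $k'\in\{k,k+1\}$ is even. By \eqref{eq:H},
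\begin{equation}\label{eq:F}
 \E F^2\le C_1^{(k+s)^2}n^{-\max\{k,2s\}}.
\end{equation}
In this proof $C_1,C_2$ depend on $b$ and $\gamma$, but not on $c_1$.

\smallskip\noindent\emph{Step 1. Graphs that are not complete.}
Choose a nonempty vertex set $U$ that is maximal subject to two conditions: $H[U]$ is connected, and some vertex outside $U$ has no neighbor in $U$. Let $B$ be the set of vertices outside $U$ with a neighbor in $U$, and let $S\ne\varnothing$ be the set of remaining vertices. Since $B$ separates $U$ from $S$, we have $|B|\ge2$. By maximality, $U\cup\{j\}$ dominates $H$ for each $j\in B$. Hence every vertex of $B$ is adjacent to every vertex of $S$.

Let $\Tr$ be the breadth-first tree of $H[U]$ from its least vertex. The edges that meet $U$ form a set $H_0\in\cH(\Tr)$ with $\partial H_0=B$. Taking $H'=H[S]$,
\[
 t(H)^2=\bigl(\E[f_{H_0}\kappa_{H[B]}F]\bigr)^2\le b^{k^2}\,\E f_{H_0}^2\,\E F^2.
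\]
Fix $k$ and $s$. There are $n$ choices for the root of $\Tr$, and \eqref{eq:treesum} controls the sum over $\Tr$ and $H_0$, since $\mu\ge4\gamma$. There are then at most $n^s2^{(k+s)^2}$ choices for $S$, $H[B]$ and $H[S]$.

For $(k,s)=(2,1)$ we have $\E F^2=\tau_4$, so the contribution is at most $Cn^2\tau_4\le C\Gamma$. For every other pair, $\max\{k,2s\}-s$ is at least $2$ and at least $(k+s)/3$. By \eqref{eq:F}, the contribution is at most
\[
 17\mu\,C_2^{(k+s)^2}n^{1+s-\max\{k,2s\}}\le17\mu\bigl(C_2^Mn^{-1/6}\bigr)^{k+s}.
\]
Choose $c_1$ so that $C_2^M\le n^{1/24}$. Since $k+s\ge4$, these terms sum to $O(n^{-1/2})$.

\smallskip\noindent\emph{Step 2. Complete graphs.}
For the complete graph on $v$ vertices, let $B$ consist of two vertices and $S$ of the others. Then $t(H)^2\le b^2\E F^2\le b^{v^2}\E R^{2v-4}$. For $v=4$ the contribution is at most
\[
 Cn^4\E R^4\le Cn^4(\E R^2\,\E R^6)^{1/2}\le C\Gamma.
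\]
For $5\le v\le M$ it is at most $C_2^{v^2}n^{4-v}\le n^{4-23v/24}$, and these terms sum to $O(n^{-1/2})$.
\end{proof}

\begin{corollary}[Connected graphs]\label{cor:connected}
Fix a vertex $o$. The sum of $\gamma^{v(H)}t(H)^2$ over connected graphs $H\ni o$ with $2\le v(H)\le M$ is at most $C/n$. If triangles are omitted, it is at most $C\varepsilon/n$.
\end{corollary}

\begin{proof}
Let $\phi(z)=\sum_H(\gamma z)^{v(H)-1}t(H)^2$, summed over two-connected $H\ni o$ with $3\le v(H)\le M$. Among the copies in $[n]$ of a given graph, a fraction $v(H)/n$ contain $o$. By Lemma~\ref{lem:blocks}, the graphs other than triangles contribute at most $C\varepsilon/n$ to $\phi(2)$. The triangles contribute $O(\Delta^2/n)$. Thus $\phi(2)\le C/n$.

Let $z_j$ be the sum of $\gamma^{v(H)-1}t(H)^2$ over connected $H\ni o$ with at most $j$ vertices. We include the single vertex, so $z_1=1$. Such a graph consists of a set of blocks at $o$, with a smaller connected graph attached at each other vertex of these blocks. Since $t$ is multiplicative over blocks and vanishes on bridges, $z_{j+1}\le\exp\phi(z_j)$ for $j<M$. By induction, $z_j\le e^{\phi(2)}\le2$.

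Convexity now gives $\phi(z_{M-1})\le\phi(1)+(z_{M-1}-1)\phi(2)\le\phi(1)+Cn^{-2}$. Hence $z_M-1\le\phi(1)+Cn^{-2}$. This proves the first claim. Subtracting the triangles from both sides proves the second.
\end{proof}

\section{Likelihood analysis and the critical window}\label{sec:likelihood}

\subsection{The leading term of a likelihood increment}

For $1\le m<n$, put $o=m+1$ and $\xi_m=\bar\ell_{[m+1],o}-1$. Explicitly,
\[
 \xi_m=\sum_{\varnothing\ne S\subseteq[m]}Y_{oS}\,\E_\Pp[g_S\mid A_{[m]}].
\]
We compare it with
\[
 \zeta_m=\tau_3\sum_{i<j\le m}Y_{oi}Y_{oj}Y_{ij},\qquad\text{for which}\qquad \sum_m\zeta_m=\Delta W.
\]
Let $\E_m$ denote expectation when $A_{[m]}$ is drawn from $\Pp$ and row $o$ is drawn independently from $\Qq$.

\begin{proposition}\label{prop:increment}
Uniformly in $m<n$,
\[
 \E_m\xi_m^2\le C/n,\qquad \E_m(\xi_m-\zeta_m)^2\le C\varepsilon/n.
\]
\end{proposition}

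\begin{proof}
\emph{Step 1. Exploration.}
We expand along a breadth-first search from $o$ in $[m+1]$. A \emph{state} $h$ records the processed vertices $U$, the revealed edges $H$, and the queue, whose vertex set is $\partial H$. The initial states have $U=\{o\}$ and $H=oS$ with $S\ne\varnothing$. Vertices reached at the same step enter the queue in increasing order. Put
\[
 f_h=\int\kappa_H\,d\sigma^{\otimes U}(X_U),\qquad V_h=[m+1]\setminus U,\qquad
 \Post(h)=\E_\Pp\bigl(\E_\Pp[f_h\mid A_{V_h}]\bigr)^2,
\]
and $v(h)=|U|+|\partial H|$. By orthogonality, $\E_m\xi_m^2$ is the sum of $\Post(h)$ over the initial states.

Call a state \emph{closed} if its queue is empty, \emph{large} if $v(h)>M$, and \emph{live} otherwise. Let $h$ be live and let $i$ be first in its queue. For each $D\subseteq V_h\setminus\{i\}$, the successor $hD$ is obtained by adding the edges $iD$ and processing $i$. Write $G_h=G_{V_h,i}$.

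On $G_h$ use \eqref{eq:bayes} and Lemma~\ref{lem:cavity} with $B=\partial H\setminus\{i\}$. On its complement use Jensen's inequality. This gives
\begin{equation}\label{eq:recursion}
 \Post(h)\le\E_\Pp[f_h^2\one_{G_h^c}]+C_0\sum_D\rho^{v(hD)-v(h)}\Post(hD).
\end{equation}
Iterate until every state is closed or large. The factor accumulated at a state is at most $\gamma^{v(h)}$. Hence $\E_m\xi_m^2\le\Sigma_1+\Sigma_2+\Sigma_3$, where
\[
 \Sigma_1=\sum_{h\text{ closed}}\gamma^{v(h)}t(H)^2,\qquad
 \Sigma_2=\sum_{h\text{ large}}\gamma^{v(h)}\E f_h^2,\qquad
 \Sigma_3=\sum_{h\text{ live}}\gamma^{v(h)}\E_\Pp[f_h^2\one_{G_h^c}].
\]

\smallskip\noindent\emph{Step 2. The three sums.}
Closed states correspond to distinct connected graphs through $o$ with at most $M$ vertices. Corollary~\ref{cor:connected} gives $\Sigma_1\le C/n$.

Every state is determined by its search tree $\Tr$ on $U$ and its edge set $H\in\cH(\Tr)$. For large states, $\gamma^{v(h)}\le n^{-3}\mu^{v(h)}$. Thus \eqref{eq:treesum} gives $\Sigma_2\le Cn^{-3}$.

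For $\Sigma_3$, let $F_\Tr$ be the sum of $f_H^2$ over $H\in\cH(\Tr)$ with $v(H)\le M$. Apply \eqref{eq:tree}, first with $J=\partial H$ and then with $J=\varnothing$. Up to a negligible term,
\[
 \E F_\Tr^2=\sum_H\E\bigl[f_H^2\,\E[F_\Tr\mid X_{\partial H}]\bigr]\le w(\Tr)^2.
\]
All live states with tree $\Tr$ have the same set $V_h$. Their events $G_h^c$ lie in $\bigcup_iG_{V_h,i}^c$, which has probability $O(n^{-9})$. Take $c_1$ so small that $\gamma^M\le n$. Cauchy--Schwarz and \eqref{eq:treesum} then give
\[
 \Sigma_3\le C\gamma^Mn^{-9/2}\sum_\Tr\|F_\Tr\|_2\le Cn^{-3}.
\]
This proves the first assertion.

\smallskip\noindent\emph{Step 3. Removing the triangle.}
Subtracting $\zeta_m$ changes only the coefficients with $S=\{i,j\}$, $i<j$. Let $h$ be the corresponding initial state and write $\bar\ell=\bar\ell_{[m],i}$. The successor with $D=\{j\}$ has the constant function
\[
 \int R(X_i,X_j)\kappa(X_i,X_j)\,d\sigma(X_i)=\tau_3.
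\]
Its term in \eqref{eq:bayes} is therefore $\tau_3Y_{ij}/\bar\ell$. Apply Lemma~\ref{lem:cavity} to the other terms. Then $\E_\Pp(\E_\Pp[g_S\mid A_{[m]}]-\tau_3Y_{ij})^2$ is at most twice the right side of \eqref{eq:recursion} with $D=\{j\}$ omitted, plus
\[
 2b^2\tau_3^2\bigl\{\Pp(G_h^c)+\E_\Pp[\one_{G_h}(1/\bar\ell-1)^2]\bigr\}.
\]
The row has conditional density $\bar\ell$, and $\bar\ell\ge\delta$ on $G_h$. By the first assertion, the last expectation is at most $\delta^{-1}\E_{m-1}\xi_{m-1}^2\le Cn^{-1/2}$. Since $n^2\tau_3^2\le C/n$, these extra terms sum to $O(n^{-3/2})$.

Now iterate as in Step~1. A closed triangle can be reached only through an omitted successor. So the closed states contribute at most $C\varepsilon/n$, by Corollary~\ref{cor:connected}. The bounds on $\Sigma_2$ and $\Sigma_3$ are unchanged.
\end{proof}

\subsection{From relative entropy to the likelihood limit}\label{sec:window}

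\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Step 1. Relative entropy.}
Given $A_{[m]}$, the variable $\zeta_m$ is a centered quadratic polynomial in the null row. Its variance is
\[
 v_m=\tau_3^2\sum_{i<j\le m}Y_{ij}^2\le C/n.
\]
Under both laws $\E Y_{ij}^2=1$, so $\sum_m\E v_m=\Delta^2$. By \eqref{eq:hyper}, the conditional $L^q$ norm of $\zeta_m$ is at most $Cqn^{-1/2}$ for all $q\ge2$.

The chain rule gives $\KL(\Pp\|\Qq)=\sum_m\E_m[(1+\xi_m)\log(1+\xi_m)-\xi_m]$. For $\xi\ge-1$ and any real $\zeta$,
\[
 (1+\xi)\log(1+\xi)-\xi\le\tfrac12\xi^2+\xi^2\min\{1,|\xi|\}
 \le\tfrac12\xi^2+8|\zeta|^3+4(\xi-\zeta)^2.
\]
Proposition~\ref{prop:increment} gives $\E_m\xi_m^2\le\E v_m+C\varepsilon^{1/2}/n$. Summing over $m$ proves \eqref{eq:KL}.

\smallskip\noindent\emph{Step 2. The tilted law.}
The moment bounds on $\zeta_m$ imply, for $|s|\le2$,
\begin{equation}\label{eq:mgf}
 \chi_m(s):=\log\E_\Qq[e^{s\zeta_m}\mid A_{[m]}]=\tfrac12s^2v_m+O(n^{-3/2}).
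\end{equation}
The function $\tilde L=\exp\{\Delta W-\sum_m\chi_m(1)\}$ is the density, with respect to $\Qq$, of a probability law $\tilde\Pp$. By \eqref{eq:mgf}, $\E_\Qq\tilde L^2\le C$. Since $\E_\Pp W=\Delta$,
\[
 \KL(\Pp\|\tilde\Pp)=\KL(\Pp\|\Qq)-\Delta^2+\tfrac12\Delta^2+O(n^{-1/2})\le C\varepsilon^{1/2}.
\]
Pinsker's inequality gives $\E_\Qq|L-\tilde L|\le C\varepsilon^{1/4}$.

The variable $Z=\sum_m\chi_m(1)-\Delta^2/2$ is bounded by a constant. The sum $\sum_mv_m=\tau_3^2\sum_{i<j}(n-j)Y_{ij}^2$ has null variance $O(n^{-2})$, so $\E_\Qq Z^2\le C/n$. Thus
\[
 \E_\Qq\bigl|\tilde L-e^{\Delta W-\Delta^2/2}\bigr|=\E_\Qq\bigl[\tilde L\,|1-e^Z|\bigr]\le Cn^{-1/2}.
\]
This bounds the first term in \eqref{eq:LAN}.

\smallskip\noindent\emph{Step 3. Total variation.}
We use the quantitative de Jong theorem \cite[Theorem~1.3]{DP}. It states that a degenerate $U$-statistic $W$ of fixed order and unit variance is within Wasserstein distance $C(|\E W^4-3|^{1/2}+\iota^{1/2})$ of the standard normal law, where $\iota$ is the largest influence of a coordinate. Here the coordinates are the edges and $\iota=(n-2)/\binom n3$.

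Four triangles contribute to $\E_\Qq W^4$ only if each of their edges occurs at least twice. They then span at most six vertices, with equality only for two disjoint triangles taken twice each. Hence $\E_\Qq W^4=3+O(1/n)$, and the Wasserstein distance is $O(n^{-1/2})$.

Finally, $\TV(\Pp,\Qq)=\E_\Qq(1-L)_+$. The function $w\mapsto(1-e^{\Delta w-\Delta^2/2})_+$ is $\Delta$-Lipschitz, and its Gaussian mean is $2\Phi(\Delta/2)-1$. Together with Step~2, this proves \eqref{eq:LAN}.
\end{proof}

The $L^1$ estimate also gives a logarithmic expansion of the kind stated in \cite{LL}. Put $G=e^{\Delta W-\Delta^2/2}$. By \eqref{eq:mgf}, $\E_\Qq G^{-1}\le C$, so Cauchy--Schwarz gives $\E_\Qq|L/G-1|^{1/2}\le C\varepsilon^{1/8}$. Therefore, for $0<t\le1$,
\[
 \Qq\bigl\{|\log L-(\Delta W-\Delta^2/2)|>t\bigr\}\le Ct^{-1/2}\varepsilon^{1/8}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
For small $c$, Proposition~\ref{prop:sphere} gives $n\|R\|_{\psi_1}\le\theta$. Apply Theorem~\ref{thm:general}.
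\end{proof}

\subsection{Sparse graphs and completion of the dichotomy}

A comparison of channels reduces small densities to $p=1/2$. The argument is the usual tensorization of the less-noisy order; see \cite{PW}.

\begin{lemma}\label{lem:compare}
Let $0<p<1$ and $\|\kappa\|_\infty\le1/\sqrt2$. Let $\Pp'$ be the graph law with kernel $(1+\sqrt2\,\kappa)/2$. Then
\[
 \KL(\Pp\|G(n,p))\le\KL(\Pp'\|G(n,1/2)).
\]
\end{lemma}

\begin{proof}
Change the kernel from $K$ to $(1+\sqrt2\,\kappa)/2$ on one edge at a time, and change the null law of that edge accordingly. The law of the other edges is unaffected. Let $z$ be the conditional mean of $\kappa(X_i,X_j)$ given those edges. Since the null laws are products, the chain rule shows that the divergence changes by the expectation of
\[
 \KL\bigl(\mathrm{Bern}(\tfrac{1+\sqrt2z}2)\,\big\|\,\mathrm{Bern}(\tfrac12)\bigr)
 -\KL\bigl(\mathrm{Bern}(p+z\sqrt{p(1-p)})\,\big\|\,\mathrm{Bern}(p)\bigr).
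\]
The first term is at least $z^2$ by Pinsker's inequality. The second is at most the corresponding $\chi^2$ divergence, which equals $z^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Propositions~\ref{prop:cycles} and~\ref{prop:entropy} give part (i) and the necessity in part (ii).

For sufficiency, let $p_0=1/(4\Lambda^2)$ and suppose that $\Delta+\Gamma\to0$ and $\Xi\le c$. If $c$ is small, Proposition~\ref{prop:sphere} gives $2n\|R\|_{\psi_1}\le\theta(p_0)$ for large $n$. When $p\ge p_0$, apply \eqref{eq:KL} directly. When $p<p_0$, we have $\|\kappa\|_\infty\le\Lambda\sqrt{2p}\le1/\sqrt2$. In that case use Lemma~\ref{lem:compare} and apply \eqref{eq:KL} to $\Pp'$, for which $R,\Gamma,\Delta$ become $2R,2\Gamma,2^{3/2}\Delta$. Either way $\KL(\Pp\|\Qq)\to0$, and so $\TV(\Pp,\Qq)\to0$.

The final assertion follows from (i) and (ii) by passing to subsequences.
\end{proof}

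\section{Discussion}

For $d\ge3$, Theorem~\ref{thm:dichotomy} reduces detection in any dense spherical model to a computation with the eigenvalues of its kernel. Theorem~\ref{thm:general} applies equally to tori, hypercubes and other homogeneous spaces. There, an impossibility proof needs only the cubic trace and a tail bound for $R$.

Several questions are not settled here. We do not identify the limiting experiment when $\Gamma$ stays of order one, or when $\Xi$ lies between the two constants of Theorem~\ref{thm:dichotomy}. The critical profile is proved only for dense graphs, because Lemma~\ref{lem:compare} loses a constant factor. The test in Proposition~\ref{prop:entropy} integrates over all latent configurations, and we make no claim that it can be computed efficiently. Finally, sparse kernels with $K/p$ unbounded, such as the step kernels of \cite{DMSWX}, lie outside Theorem~\ref{thm:dichotomy}.

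\end{document}
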